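\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\M}[1]{{\mathcal M}_{#1}}
\newcommand{\barM}[1]{\overline{\mathcal M}_{#1}}
\newcommand{\barA}{\overline{\mathcal A}_4}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

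\begin{document}

\title[Concomitants and Modular Forms of Genus at most Nine]
{Concomitants of Systems of Forms and Vector-valued Modular Forms of Genus at most Nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cl\'ery, Faber and van der Geer identified the vector-valued modular forms of genus three with concomitants of ternary quartics that vanish to a prescribed order on the double conics. We extend their theorem to Teichm\"uller modular forms of all weights in every genus $g\le 9$. In genus $4$ and $6$ no vanishing condition is needed. In genus $5$, $7$, $8$ and $9$ a single explicit orbit replaces the double conics. The range is optimal, in the sense that for $g\ge10$ no system of forms defines the general canonical curve. We also relate Siegel modular forms of degree four to concomitants of a quadric and a cubic.
\end{abstract}

\maketitle

\section{Introduction}

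We prove two main results. The first identifies all vector-valued Teichm\"uller modular forms of genus $4\le g\le 9$, with any given order along the boundary divisor $\delta_0$, with concomitants of an explicit system of forms in $g$ variables (Theorem~\ref{main}). The second says that genus nine is the last one with such a description: for $g\ge10$ the general canonical curve is not defined by a system of forms in the sense of \S\ref{systems} (Theorem~\ref{nogo}). We apply the first result to cusp forms of small weight and to Siegel modular forms of degree four.

\bigskip
The model for this work is a theorem of Cl\'ery, Faber and van der Geer \cite[Theorem~11.6]{CFvdG}, which followed their treatment of genus two \cite{CFvdG2}. Let $\rho$ be a highest weight of $\GL(3)$ and let $|\rho|$ be the sum of its entries. In our normalization, their theorem identifies the Siegel modular forms of weight $\rho$ and order at least $n$ at infinity, for $|\rho|$ even, with the concomitants of ternary quartics of type $\rho$ and degree $|\rho|-27n$ that have order at least $|\rho|/2-14n$ along the double conics. Their argument also covers the Teichm\"uller forms with $|\rho|$ odd.

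Invariant theory has since been used to study rings of modular forms in genus three \cite{LR,CvdG3} and forms of level two in genus two \cite{CvdG2}. Particular vector-valued forms have been constructed from Mumford's isomorphism \cite{MV}, notably in genus four, and from divisors on projectivized Hodge bundles \cite{vdGK}. We know of no earlier description of all vector-valued Teichm\"uller modular forms in a genus greater than three.

A general canonical curve of genus $4$ or $5$ is a complete intersection. Mukai showed that in genus $6$ to $9$ it is a complete intersection in a homogeneous variety \cite{Mu8,Mu7,Mu9}. The resulting birational models of $\barM g$ are studied in \cite{Fe,CMJL,FS,Mul,FV,Sw}. In each case the curve is given by a point of a vector space of forms. Following the method of \cite{CFvdG}, we attach to a concomitant of these forms a Teichm\"uller modular form (\S\ref{CMF}). For scalar-valued forms this step amounts to a comparison of divisor classes on the two models. In genus $4$ and $6$ the form is holomorphic on $\M g$. In genus $5$, $7$, $8$ and $9$ it may have a pole along the Brill--Noether divisor, and our main task is to read off the order of this pole from the concomitant.

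It is known that the Brill--Noether divisor is contracted in these models, see \cite{FS,FV,CFM}. We show that it is recovered by blowing up a single system of forms (\S\ref{excess}). This system defines, instead of a curve, a smooth surface if $g=5$ and a smooth threefold if $g=7,8,9$. The general Brill--Noether special curve is the zero locus of a section of the excess bundle. In genus five this is the familiar degeneration to the cubic scroll, cf.~\cite{FS}. In genus seven and eight the limits are the complete intersections described in \cite{Mu7} and \cite{IM}. We then express the order of a modular form along the Brill--Noether divisor through the multiplicity of the concomitant at this one system (\S\ref{order}).

In \S\ref{siegel} we show that, in an explicit range of weights, the Siegel modular forms of degree four modulo the Schottky form are exactly the concomitants of a quadric and a cubic. The second main result is proved in \S\ref{ten} by means of the Wahl map.

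We work over $\CC$. As in \cite[Theorem~11.6]{CFvdG}, no order of vanishing is prescribed along the divisors of reducible curves.

\section{Teichm\"uller Modular Forms}\label{TMF}

Let $g\ge4$ and let $\EE$ be the Hodge bundle on the stack $\barM g$, with determinant $\lambda$. A highest weight $\rho=(\rho_1\ge\dots\ge\rho_g)$ of $\GL(g)$ defines a bundle $\EE_\rho$. We write $|\rho|=\sum\rho_i$ and $\rho+k=(\rho_1+k,\dots,\rho_g+k)$.

A Teichm\"uller modular form of weight $\rho$ is an algebraic section of $\EE_\rho$ on $\M g$. Every such form extends to $\barM g$, see \cite[Proposition~14.1]{CFvdG}. We denote by $T^n_\rho$ the space of forms of weight $\rho$ with order at least $n$ along $\delta_0$. The elements of $T^1_\rho$ are called cusp forms. Let $\M g^*\subset\barM g$ be the open substack of irreducible curves with at most one node.

For $g=5,7,8,9$ let $B\subset\M g$ be the locus of curves with a $g^1_3$, $g^1_4$, $g^2_7$, $g^1_5$, respectively. It is an irreducible divisor \cite{EH,St}. Since $\mathrm{Pic}(\M g)=\ZZ\lambda$ by \cite{AC}, there is a scalar-valued form $\chi$ whose divisor on $\M g$ is $B$. For $g=4,6$ we put $B=\emptyset$.

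The degrees and multiplicities of our discriminants will come from the following form of Mumford's relation. Throughout, $H$ is the hyperplane class.

\begin{lemma}\label{pencil}
Let $\cC\subset\PP^{g-1}\times\PP^1$ be a family over $\PP^1$ of canonically embedded stable curves of genus $g$ with $\omega_{\cC/\PP^1}\cong\cO(1,e)$. Then
$$\deg\delta=4e(2g+1)-H^2\cdot\cC .$$
\end{lemma}

\begin{proof}
The Hodge bundle is $\cO(e)^g$, so $\deg\lambda=eg$. Moreover $\omega^2=H^2\cdot\cC+2e(2g-2)$. Now use $\deg\delta=12\deg\lambda-\omega^2$.
\end{proof}

\section{Systems of Forms and their Concomitants}\label{systems}

Let $V$ be a vector space with basis $x_1,\dots,x_g$ and put $\PP=\operatorname{Proj}\Sym(V)$. Fix positive integers $p_1,\dots,p_l$. Let $\widehat\Sigma\subset U=\CC^l$ be a closed subscheme defined by polynomials that are homogeneous for the weights $p_i$. A \emph{system of forms} is an element $w$ of
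$$W=\Sym^{p_1}(V)\oplus\dots\oplus\Sym^{p_l}(V).$$
We view it as a polynomial map $V^\vee\to U$. Substituting $w$ in the equations of $\widehat\Sigma$ defines a subscheme $C_w\subset\PP$.

Until \S\ref{ten} we use only the systems in the following table. The row $g=3$ is included for comparison with \cite{CFvdG}.
$$
\begin{array}{c|c|c|c|c|c|c|c}
g&\text{forms}&\Sigma&G&e&\xi&a&\mu\\ \hline
3&\text{a quartic}&&1&1&27&1/2&14\\
4&\text{a quadric, a cubic}&&V&(1,1)&(33,34)&&\\
5&\text{3 quadrics}&&\SL_3&3&120&1&41\\
6&\text{10 linear, a quadric}&\Gr(2,5)&\SL_5\ltimes\CC^5&(5,1)&(230,47)&&\\
7&\text{16 linear}&\mathrm{OG}(5,10)&\mathrm{Spin}_{10}&8&420&2&106\\
8&\text{15 linear}&\Gr(2,6)&\SL_6&9&528&2&118\\
9&\text{14 linear}&\mathrm{LG}(3,6)&\mathrm{Sp}_6&10&648&2&130
\end{array}
$$

For $g\le5$ we take $\widehat\Sigma=\{0\}$. For $g=6$ we take the product of the cone over $\Sigma\subset\PP^9$ with $\{0\}$. Thus $C_w$ is defined by the quadric together with the five Pfaffians of a skew matrix of linear forms. For $g\ge7$ we take the cone over the minimally embedded homogeneous variety $\Sigma\subset\PP(U)$, where $\PP(U)$ is the space of lines in $U$. Then $W=V\otimes U$, the dimension of $\Sigma$ is $s=10,8,6$, and $\omega_\Sigma=\cO(2-s)$. In every case $\widehat\Sigma$ is Cohen--Macaulay of codimension $g-2$.

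The group $G$ acts on $W$ without changing $C_w$. For $g=4$ it adds multiples of the quadric to the cubic. For $g=6$ its normal subgroup $\CC^5$ adds Pfaffians to the quadric. The other actions are the obvious linear ones. Note that $G$ is connected and has no nontrivial characters. The last four columns of the table will be explained in \S\S\ref{moduli}--\ref{order}.

For $g=4,6$ we scale the forms of the two degrees independently. The degree of a polynomial on $W$ is then a pair $d=(d_1,d_2)$, and $t^d$ means $t_1^{d_1}t_2^{d_2}$.

Let $V_\rho$ be the irreducible representation of $\GL(V)$ of highest weight $\rho$. A \emph{concomitant} of degree $d$ and type $\rho$ is a polynomial map
$$c\colon W\to V_\rho$$
that is homogeneous of degree $d$, equivariant for $\SL(V)$ and invariant under $G$. These maps form a vector space $\Con_{d,\rho}$, which is zero if $d$ has a negative entry.

\section{Canonical Curves and Moduli}\label{moduli}

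Let $4\le g\le9$. We call a curve \emph{good} if it is smooth or if its only singularity is one node. Let $W^\circ\subset W$ be the open set where $C_w$ is a good curve and, if $g\ge6$, the linear forms in $w$ span $V$.

\begin{proposition}\label{hodge}
The curves $C_w$ with $w\in W^\circ$ are canonically embedded and define a morphism $q\colon W^\circ\to\M g^*$. There is a family of isomorphisms $r_w\colon\cO_{C_w}(1)\to\omega_{C_w}$ inducing an isomorphism
$$r\colon V\otimes\cO_{W^\circ}\to q^*\EE .$$
It is $\SL(V)$-equivariant and $G$-invariant, and $r_{tw}=t^{-e}r_w$.
\end{proposition}

\begin{proof}
The determinant of the normal bundle of $\Sigma$ is $\cO(5)$ for $g=6$ and $\cO(g+1)$ for $g\ge7$. So along the smooth locus of $\widehat\Sigma$ we can choose local equations $f_1,\dots,f_{g-2}$ that are homogeneous rational functions, in such a way that $df_1\wedge\dots\wedge df_{g-2}$ along $\widehat\Sigma$ does not depend on the chart. For $g\le5$ we simply take the coordinates of $U$. The product $\prod(f_j\circ w)$ has degree $g+1$ in the $x_i$ and degree $e$ in $w$. For $x\in V$ put
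\begin{equation}\label{res}
r_w(x)=\operatorname{Res}\frac{x\,\Omega}{(f_1\circ w)\cdots(f_{g-2}\circ w)},\qquad
\Omega=\sum_i(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_g .
\end{equation}
This is the adjunction isomorphism for the flat family of local complete intersections $C_w$. Its degree in $w$ and its equivariance under $\SL(V)$ are clear from the formula.

The quotient of $\Sym(V)$ by the equations of $C_w$ is Cohen--Macaulay of dimension two. Hence $C_w$ is connected and $H^0(\cO_{C_w}(1))=V$. So $C_w$ has genus $g$, and it has no separating node because $\omega_{C_w}$ is very ample.

Finally, for fixed $w$ the ratio $r_{\gamma w}/r_w$ is an invertible function of $\gamma\in G$. Such functions are constant, so it equals $1$.
\end{proof}

We shall use the following consequence of biduality twice.

\begin{lemma}\label{bertini}
Let $P$ be a smooth connected projective variety of dimension $k+1$. Let $L_i\subset H^0(P,\mathcal L_i)$ be very ample linear systems, put $L=\bigoplus L_i$, and let $\mathcal E$ be a quotient bundle of $\bigoplus\mathcal L_i$ of rank $k$. The elements of $L$ whose image in $H^0(\mathcal E)$ is not transversal to the zero section form an irreducible proper closed subset. Outside a closed subset of $L$ of codimension at least two, the zero scheme is a good curve.
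\end{lemma}

\begin{proof}
The space $L$ embeds the projective bundle of lines in $\mathcal E^\vee$. A section $(s_1,\dots,s_k)$ corresponds to the hyperplane section $\sum\eta_is_i(z)=0$. This is singular at $(z,\eta)$ exactly when $s(z)=0$ and $\sum\eta_i\,ds_i(z)=0$. So the non-transversal sections form the cone over the dual variety, which is irreducible.

If the dual variety is not a hypersurface we are done. Otherwise the general tangent hyperplane section has just one singular point, and it is a nondegenerate double point \cite[Chapter~1]{GKZ}. Then $ds$ has corank one at the corresponding point of $P$. In a suitable analytic frame and coordinates we have $s=(z_1,\dots,z_{k-1},h(z_k,z_{k+1}))$, and nondegeneracy says that $h=0$ has a node.
\end{proof}

\begin{proposition}\label{disc}
The complement of $W^\circ$ in $W$ has codimension at least two. The divisor $q^*\delta_0$ is the divisor of an irreducible invariant $\Xi$ of degree $\xi$, the discriminant.
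\end{proposition}

\begin{proof}
For $g=4,5$ we apply Lemma~\ref{bertini} on $\PP$. For $g\ge6$ we apply it on $\Sigma$, to $\cO(1)^4\oplus\cO(2)$ if $g=6$ and to $\cO(1)^{s-1}$ if $g\ge7$. The conclusion passes from $L$ to $W$. Indeed, outside the loci where the linear forms drop rank, which have codimension at least two, both spaces are fibre bundles with irreducible fibres over the same variety. This variety parametrizes $g$-dimensional subspaces of the span of the cone over $\Sigma$, equipped with a quadratic form if $g=6$.

This proves the first statement and shows that the support of $q^*\delta_0$ is irreducible or empty. The evaluation map $(V^\vee-0)\times W\to U$ is smooth, so the total space of the family over $W^\circ$ is smooth. Near a node the family has the form $yz=h(w)$, where $h$ is an equation of $q^*\delta_0$, and smoothness gives $dh\neq0$. Thus $q^*\delta_0$ is reduced. Its equation $\Xi$ is homogeneous, and it is invariant because $\SL(V)$ and $G$ have no nontrivial characters.

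To find the degree, let $w$ move in a general pencil. For $g=4,6$ we move the forms of one degree and fix the others. The pencil stays in $W^\circ$, and Lemma~\ref{pencil} applies with the corresponding entry of $e$. With $h$ the class of a point of $\PP^1$, the class of the family is as follows.
$$
\begin{array}{c|c|c}
g&[\cC]&H^2\cdot\cC\\ \hline
4&(2H+h)\,3H,\quad 2H\,(3H+h)&3,\quad 2\\
5&(2H+h)^3&12\\
6&5(H+h)^3\,2H,\quad 5H^3(2H+h)&30,\quad5\\
7,8,9&(2g-2)(H+h)^{g-2}&(2g-2)(g-2)
\end{array}
$$
This gives the values of $\xi$ in \S\ref{systems}. In particular $\Xi$ is not constant.
\end{proof}

To compare orders along $\delta_0$ we need the general nodal curve. For Mukai's varieties a similar deformation argument occurs in \cite{FV}.

\begin{lemma}\label{nodal}
The hypersurface $\Xi=0$ in $W^\circ$ dominates the divisor $\delta_0$.
\end{lemma}

\begin{proof}
It suffices to find a nodal curve $C=C_w$ all of whose small deformations occur in the family. For $g=4,5$ every nodal $C_w$ has this property, since being a canonical complete intersection is an open condition. If $C$ lies on a smooth variety $P$, we have the exact sequence
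$$H^0(T_P|_C)\to H^0(N_{C/P})\to\operatorname{Ext}^1(\Omega_C,\cO_C),$$
whose last term has dimension $3g-3$.

For $g=6$ take $C\in|-2K_P|$ on a smooth quintic del Pezzo surface $P$. We have $H^0(T_P)=0$ and $H^1(T_P(2K_P))\cong H^1(T_P)^\vee=0$. So the first term vanishes. The middle term is the tangent space to $|-2K_P|$ and has dimension $15$. Hence the second map is onto.

For $g\ge7$ take $P=\Sigma$. The middle term is the tangent space to the Grassmannian of $g$-dimensional subspaces of $U$. Its dimension is $g(s-1)=\dim G+3g-3$. So it is enough to show that $\operatorname{Lie}G=H^0(T_\Sigma)$ maps onto $H^0(T_\Sigma|_C)$. By the Koszul complex this follows from
$$H^i(T_\Sigma(-i))\cong H^{s-i}(\Omega^1_\Sigma(i+2-s))^\vee=0\qquad(1\le i\le s-1).$$
For $2\le i\le s-3$ this is Nakano vanishing, and for $i=s-2$ it says that $h^{1,2}(\Sigma)=0$. For $i=1$ and $i=s-1$ we use that $T_\Sigma(-1)$ and $\Omega^1_\Sigma(1)$ are irreducible homogeneous bundles. Their highest weights have coefficient $-1$ at the fundamental weight that defines $\Sigma$, so they are acyclic by Bott's theorem.
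\end{proof}

We also use two known facts. They are classical for $g=4,5$. We refer to \cite{Mu8} and \cite[\S2]{DK} for $g=6$, and to \cite{Mu7}, \cite{Mu8}, \cite{Mu9} for $g=7,8,9$.
\begin{itemize}
\item[(M1)] For $g=5,7,8,9$ the smooth curves $C_w$ with $w\in W^\circ$ are exactly the curves outside $B$. For $g=4$ they are the nonhyperelliptic curves. For $g=6$ they are the curves that are not hyperelliptic, trigonal, bielliptic or plane quintics.
\item[(M2)] The general fibre of $q$ is a single orbit of the group generated by $\SL(V)$, $G$ and the scalings.
\end{itemize}
For $g=4,6$ the curves excluded in (M1) form a locus of codimension two.

\section{Concomitants and Modular Forms}\label{CMF}

The isomorphism $r_w$ identifies $V_\rho$ with the fibre of $\EE_\rho$ at $C_w$. For a section $F$ of $\EE_\rho$ on $\M g-B$ we define
$$\beta(F)(w)=r_w^{-1}F(C_w)\in V_\rho .$$
The next result is the counterpart of the construction in \cite[\S10]{CFvdG}.

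\begin{proposition}\label{descent}
Let $n\in\ZZ$ and $d=|\rho|e-n\xi$. The map $F\mapsto\beta(F)/\Xi^n$ is an isomorphism from the space of sections of $\EE_\rho$ on $\M g-B$ with order at least $n$ along $\delta_0$ onto $\Con_{d,\rho}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{hodge} the rational map $\beta(F)$ is equivariant, $G$-invariant and homogeneous of degree $|\rho|e$. By (M1) it is regular on $W^\circ$ outside $\Xi=0$. Proposition~\ref{disc} and Lemma~\ref{nodal} give
\begin{equation}\label{ordXi}
\ord_\Xi\beta(F)=\ord_{\delta_0}F .
\end{equation}
So $\beta(F)/\Xi^n$ is regular on $W^\circ$, and hence on $W$. The map is injective because $q$ is dominant.

Conversely, let $c\in\Con_{d,\rho}$. The rational section $w\mapsto r_w(c(w))\,\Xi(w)^n$ of $q^*\EE_\rho$ is invariant under $\SL(V)$ and $G$, and it has degree zero. A general curve has no nontrivial automorphisms, so by (M2) this section is the pullback of a rational section $F$ of $\EE_\rho$.

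Suppose that $F$ has a pole along a prime divisor of $\M g-B$. Near a general point $y$ of that divisor write $F=F'/h^j$, with $j>0$, $F'(y)\ne0$ and $h(y)=0$. By (M1) the point $y$ lies in the image of $q$. Then $q^*F$ is not regular at the points above $y$, which is a contradiction. Thus $F$ is regular on $\M g-B$, and \eqref{ordXi} gives the required order along $\delta_0$.
\end{proof}

We obtain an analogue of Klein's formula for plane quartics. The proof also recovers the known coefficients of $\lambda$ and $\delta_0$ in the class of the closure of $B$.

\begin{corollary}\label{klein}
Let $k$ be the weight of $\chi$ and $n_0$ its order along $\delta_0$. Up to a nonzero constant, $\beta(\chi)=\Xi^{n_0}$. For $g=5,7,8,9$ we have, respectively,
$$(k,n_0)=(8,1),\quad(15,2),\quad(22,3),\quad(36,5).$$
\end{corollary}

\begin{proof}
By (M1) the polynomial $\beta(\chi)$ vanishes only on $\Xi=0$. This gives the first claim, and comparing degrees we get $egk=n_0\xi$. So $(k,n_0)$ is a positive multiple of the primitive positive solution $(k',n')$ of this equation, which is the listed pair.

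By Proposition~\ref{descent}, $\Xi^{n'}$ and $\Xi^{-n'}$ come from mutually inverse sections of $\lambda^{k'}$ and $\lambda^{-k'}$ on $\M g-B$. Hence $k'\lambda$ is a multiple of $[B]=k\lambda$, and $k=k'$.
\end{proof}

\section{Excess Intersections and Special Curves}\label{excess}

In this section $g\in\{5,7,8,9\}$. We define a system $w_0\in W$ for which $Y=C_{w_0}$ is smooth of dimension $1+a$, with $a$ as in \S\ref{systems}.

For $g=5$ let $w_0$ consist of the $2\times2$ minors of
$\left(\begin{smallmatrix}x_1&x_2&x_4\\x_2&x_3&x_5\end{smallmatrix}\right)$.
Then $Y$ is the cubic scroll. It is the plane blown up in a point, and $H=2h-E_0$, where $h$ is the class of a line and $E_0$ is the exceptional curve.

For $g=7,8,9$ split the standard representation of $G$ into two summands of dimensions $(4,6)$, $(3,3)$, $(2,4)$, orthogonal to each other if $g=7,9$. Let $G_0$ be the identity component of the stabilizer of the splitting. Changing the sign of one summand gives an involution of $\PP(U)$ that preserves $\Sigma$. Its fixed locus is $\PP(U^+)\sqcup\PP(U^-)$, with $U^\pm$ as follows.
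$$
\begin{array}{c|c|c|c|c}
g&U^+&U^-&X&\cF\\ \hline
7&M_2\otimes M_4&M_2'\otimes M_4^\vee&\PP^1\times\PP^3&\cO(1,2)^{\oplus2}\\
8&M_3\otimes M_3'&\wedge^2M_3\oplus\wedge^2M_3'&\PP^2\times\PP^2&\cO(1,2)\oplus\cO(2,1)\\
9&M_2\otimes\wedge^2_0M_4&M_4&\PP^1\times Q^3&\cS(1,1)
\end{array}
$$
The index of each $M$ is its dimension. For $g=8,9$ these spaces are the two summands, and for $g=7$ they are half-spin representations of the two summands. The symbol $\wedge^2_0$ denotes the primitive part. Further, $Q^3$ is the smooth quadric threefold and $\cS$ is its globally generated spinor bundle. Recall that $\cS$ is simple of rank two, that $\cS^\vee=\cS(-1)$ has no sections, that $c_2(\cS)$ is the class of a line, and that $h^0(\cS)=4$ and $h^0(\cS(1))=16$.

The scheme $X=\Sigma\cap\PP(U^+)$ is open and closed in the fixed scheme of the involution on $\Sigma$, so it is smooth. Its points are subspaces compatible with the splitting, and this identifies $X$ with the Segre embedded fourfold in the table.

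We have $\dim U^+=g+1$. The hyperplanes of $\PP(U^+)$ transversal to $X$ form one $G_0$-orbit. Indeed, for $g=7,8$ they are the matrices of maximal rank. For $g=9$ they are the maps $\CC^2\to\CC^5$ under which the quadratic form pulls back to a nondegenerate form, and Witt's theorem applies. We let $w_0$ be an isomorphism of $V^\vee$ onto such a hyperplane. Then $Y$ is a smooth hyperplane section of $X$.

Let $\mathcal N$ be $\cO_Y(2)^3$ for $g=5$ and $N_{\Sigma/\PP(U)}|_Y$ for $g\ge7$. It contains $N_{Y/\PP}$ as a subbundle. The quotient $\cF$, of rank $a$, is the \emph{excess bundle}. Differentiating the equations of $C_{w_0+tw}$ at $t=0$ gives a section of $\mathcal N$. We denote its image in $H^0(Y,\cF)$ by $s_w$, and the space of all $s_w$ by $L$.

\begin{lemma}\label{bundle}
For $g=5$ we have $\cF=\cO(5h-2E_0)$ and $L=H^0(Y,\cF)$. For $g=7,8,9$ the bundle $\cF$ is the restriction of the bundle in the table, and $\dim L=32,30,28$. In all cases $\det\cF=\cO(H-K_Y)$.
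\end{lemma}

\begin{proof}
The last statement follows from $\det\mathcal N=\cO_Y(g+1)$, and it determines $\cF$ for $g=5$. In that case the surjection $\cO_Y(2H)^3\to\cF$ is given by a basis of $H^0(\cO(h))$. Plane quartics singular at a point generate the quintics singular at that point, so $L=H^0(Y,\cF)$.

For $g\ge7$ transversality shows that $\cF$ is the restriction of the bundle
$$\cF_X=(U^-\otimes\cO_X(H))/N_{X/\Sigma},$$
and $s_w$ is induced by the component of $w$ in $V\otimes U^-$. Thus $\cF_X(-H)$ is a $G_0$-equivariant quotient of $U^-\otimes\cO_X$ of rank two. For $g=7,9$ the space $U^-$ has only one two-dimensional quotient as a module for the stabilizer of a point of $X$. This gives $\cO(0,1)^{\oplus2}$ and $\cS$. For $g=8$ the tangent space to $\widehat\Sigma$ at $u\wedge u'$ meets $U^-$ in $u\wedge M_3\oplus u'\wedge M_3'$, and the quotient is $\cO(1,0)\oplus\cO(0,1)$.

In each case $U^-=H^0(\cF_X(-H))$, and the multiplication $H^0(\cO_X(H))\otimes U^-\to H^0(\cF_X)$ is onto. For $g=9$ this holds because the target is irreducible by the Borel--Weil theorem. Therefore $\dim L=h^0(\cF_X)-h^0(\cF_X(-H))$, which is $40-8$, $36-6$, $32-4$.
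\end{proof}

Let $\widetilde W$ be the blow-up of $W$ at $w_0$, with exceptional divisor $E$. In a chart we write its points as $w_0+tw$, where $w$ runs through an affine hyperplane of $W$ and $t$ is an equation of $E$. Let $Y_w\subset Y$ be the zero scheme of $s_w$, and let $E^\circ\subset E$ be the set of $[w]$ for which $Y_w$ is a good curve. By Lemma~\ref{bertini} the general $Y_w$ is smooth and the complement of $E^\circ$ in $E$ has codimension at least two. For $g\ge7$ and $C=Y_w$ a curve, we have on $Y$ the Koszul sequence
\begin{equation}\label{koszul}
0\to\cO_Y(K_Y-H)\to\cF^\vee\to I_C\to0 .
\end{equation}

\begin{proposition}\label{limit}
The family $C_w$ extends over $W^\circ\cup E^\circ\subset\widetilde W$ to a family of canonically embedded curves, with fibre $Y_w$ over $[w]\in E^\circ$. It defines a morphism $\tilde q\colon W^\circ\cup E^\circ\to\M g^*$. Along $E^\circ$ the map $t^ar$ extends to an isomorphism from $\cO(1)$ to the relative dualizing sheaf, and so to a trivialization of $\tilde q^*\EE$.
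\end{proposition}

\begin{proof}
Consider the closure of the family in $\PP\times\widetilde W$. Over $E$ it is supported on $Y\times E$. Near a point of $Y$ the $g-2$ functions $f_j\circ w_0$ generate the ideal of $Y$, which is smooth of codimension $g-2-a$. After multiplying by an invertible matrix of local functions on $\PP$, we may assume that the first $g-2-a$ of them generate this ideal and that the last $a$ are zero. The same matrix transforms the equations of $C_{w_0+tw}$ into
$$\phi_1,\dots,\phi_{g-2-a},\ t\psi_1,\dots,t\psi_a,$$
where the $\phi_i$ and $\psi_j$ are regular in $(x,w,t)$. For $t=0$ the $\phi_i$ define $Y$, and the $\psi_j$ restrict to the components of $s_w$.

The fibres of the scheme $\phi=\psi=0$ over $E^\circ$ thus have the expected dimension. So this scheme is flat along those fibres, and it agrees there with the closure of the family. By \eqref{res}, the form $t^ar(x)$ is a unit times the residue of $x\Omega/\prod\phi_i\prod\psi_j$. Hence $t^ar$ extends to an isomorphism from $\cO(1)$ to the dualizing sheaf.

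As a flat limit, $C=Y_w$ is connected of genus $g$. It is irreducible because $\omega_C$ is very ample. It remains to show that $V\to H^0(\omega_C)$ is injective. Since $Y$ spans $\PP$, we need $H^0(I_C(H))=0$. For $g=5$ this is clear. For $g\ge7$ it follows from \eqref{koszul}, since $H^1(K_Y)=0$ and $H^0(\cF^\vee(H))=0$ by Lemma~\ref{bundle}. For $g=9$ we use here that $Y\to Q^3$ is birational.
\end{proof}

\begin{proposition}\label{dominant}
The morphism $\tilde q$ maps the generic point of $E$ to the generic point of $B$.
\end{proposition}

\begin{proof}
A general trigonal curve of genus five is the normalization of a plane quintic with one node. So the case $g=5$ follows from Lemma~\ref{bundle}.

Let $g=7,8,9$, let $C=Y_w$ be smooth, and put $A=\cO_C(1,0)$. Then $\omega_C\otimes A^{-1}=\cO_C(0,1)$. The class of $C$ in $X$ is $H\cdot c_2(\cF_X)$, which gives $\deg A=4,7,5$. The multiplication map
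\begin{equation}\label{petri}
H^0(\cO_X(1,0))\otimes H^0(\cO_X(0,1))\to H^0(\omega_C)=V
\end{equation}
is onto. Its kernel is spanned by the equation of $Y$, a tensor of rank greater than one. Hence both factors inject into the corresponding spaces of sections on $C$. In particular $h^0(A)\ge2,3,2$, so $C$ lies in $B$.

In fact equality holds. A $g^2_4$ would make $C$ hyperelliptic. A base point free series of degree $7$ and dimension at least $3$, or of degree $5$ and dimension at least $2$, is birational since its degree is prime, and it would force $g\le6$ by Castelnuovo's bound. By Riemann--Roch, both projections of $C\subset X$ are therefore given by complete linear series. So \eqref{petri} is the Petri map of $A$. As it is onto, $A$ is an isolated point of its Brill--Noether variety \cite[IV.4]{ACGH}. A given curve thus carries only finitely many such $A$.

For $g=9$ we also need that $Q^3$ is the only quadric containing the image of $C$ in $\PP^4$. By \eqref{koszul} it suffices to check that $H^1(\cO_Y(-2,-1))=0$ and $H^0(\cS(-1,0)|_Y)=0$. The first is Kodaira vanishing. The second follows from $H^0(X,\cS(-1,0))=H^1(X,\cS(-2,-1))=0$, which hold by the K\"unneth formula.

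Let $\mathcal H$ be the family of all $G_0$-translates in $X$ of the smooth curves $Y_w$. We have shown that each fibre of $\mathcal H\to\M g$ lies in finitely many orbits of $\operatorname{Aut}(X)$. This group has dimension $18,16,13$.

We now bound $\dim\mathcal H$ from below. The bundle $\cF$ is ample of rank two on a threefold, so $H^1(\cF^\vee)=0$ by Le Potier's theorem \cite[\S7.3]{La}. Tensoring \eqref{koszul} with $\cF$ gives
$$h^0(I_C\otimes\cF)\le h^0(\cF^\vee\otimes\cF)=4,\ 2,\ 1 .$$
So the curves in $Y$ depend on at least $28,28,27$ parameters. Each of them spans the hyperplane that defines $Y$, and this hyperplane moves in a family of dimension $g$. Hence $\dim\mathcal H\ge35,36,36$. The image of $\mathcal H$ in $B$ therefore has dimension at least $17,20,23$, and in each case this equals $3g-4$.
\end{proof}

\section{The Order along the Orbit of Excess Intersections}\label{order}

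For $g=5,7,8,9$ let $Z\subset W$ be the orbit of $w_0$ under $\GL(V)\times G$. The order $v(c)$ of a concomitant $c$ along $Z$ is the order in $t$ of $c(w_0+tw)$ for general $w\in W$. We use the same definition for $c/\Xi^j$.

For $g\ge7$ the order can be read off directly. Since $Z$ contains a dense subset of the linear subspace $V\otimes U^+$, the number $v(c)$ is the smallest degree in the coordinates of $V\otimes U^-$ of a monomial occurring in $c$.

\begin{proposition}\label{orderZ}
We have $v(\Xi)=\mu$. If $F$ is a nonzero section of $\EE_\rho$ on $\M g-B$, then
$$v(\beta(F))=a\,(|\rho|+\ord_BF).$$
\end{proposition}

\begin{proof}
The general $Y_w$ is smooth, so $\tilde q^*\delta_0=\operatorname{div}(\Xi)-v(\Xi)E$. A general line $\ell\subset E$ lies in $E^\circ$ and satisfies $E\cdot\ell=-1$. Hence $v(\Xi)$ is the degree of $\delta$ on $\ell$.

The family $\cC$ over $\ell$ is the zero scheme of a section of $\cF\boxtimes\cO(1)$ on $Y\times\ell$. By Lemma~\ref{bundle},
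$$H^2\cdot\cC=H^2\cdot c_{a-1}(\cF)=3,\ 14,\ 18,\ 22$$
for $g=5,7,8,9$. By Proposition~\ref{limit} its relative dualizing sheaf is $\cO(1)\otimes\cO(-aE)=\cO(1,a)$. Lemma~\ref{pencil} now gives $v(\Xi)=41,106,118,130$.

Let $\epsilon$ be the multiplicity of $E$ in $\tilde q^*B$. By Proposition~\ref{dominant} we have $\ord_E\tilde q^*F=\epsilon\ord_BF$. This order is computed in the trivialization $t^ar$, in which $F$ is represented by $t^{-a|\rho|}\beta(F)$. Therefore
$$v(\beta(F))=a|\rho|+\epsilon\ord_BF .$$
Taking $F=\chi$ and using Corollary~\ref{klein}, we find $\epsilon=n_0\mu-agk$. In the four cases this is $41-40$, $212-210$, $354-352$ and $650-648$. So $\epsilon=a$.
\end{proof}

For ternary quartics the corresponding formula is \cite[Proposition~11.1]{CFvdG}, and the multiplicity $14$ of the discriminant is due to Aluffi and Cukierman \cite{AlC}.

\begin{notation}
For $n,b\in\ZZ$ let $T^{n,b}_\rho$ be the space of sections of $\EE_\rho$ on $\M g-B$ with order at least $n$ along $\delta_0$ and at least $b$ along $B$. So $T^{n,0}_\rho=T^n_\rho$. Let $\Con_{d,\rho}(-mZ)$ be the space of $c\in\Con_{d,\rho}$ with $v(c)\ge m$.
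\end{notation}

\begin{theorem}\label{main}
Let $4\le g\le9$, let $\rho$ be a highest weight of $\GL(g)$ and let $n,b\in\ZZ$. Take $e,\xi,a,\mu$ from the table in \S\ref{systems} and put $d=|\rho|e-n\xi$. The map $F\mapsto\beta(F)/\Xi^n$ gives isomorphisms
\begin{align*}
T^n_\rho&\xrightarrow{\ \sim\ }\Con_{d,\rho}&&\text{for } g=4,6,\\
T^{n,b}_\rho&\xrightarrow{\ \sim\ }\Con_{d,\rho}(-mZ)&&\text{for } g=5,7,8,9,
\end{align*}
where $m=a(|\rho|+b)-n\mu$.
\end{theorem}

\begin{proof}
For $g=4,6$ this is Proposition~\ref{descent}. In the other cases Proposition~\ref{orderZ} gives
$$v(\beta(F)/\Xi^n)=a(|\rho|+\ord_BF)-n\mu .$$
So under the isomorphism of Proposition~\ref{descent}, the condition $\ord_BF\ge b$ becomes the condition $v\ge m$.
\end{proof}

If we insert the row $g=3$ of the table, with $Z$ the locus of double conics, $b=0$ and $|\rho|$ even, the statement becomes \cite[Theorem~11.6]{CFvdG}.

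To state some consequences we put
$$\sigma=\rho+\bigl(|\rho|-(6g+18)n\bigr).$$

\begin{corollary}\label{vanishing}
Let $4\le g\le9$. If $|\rho|+\rho_g<(6g+18)n$, then $T^n_\rho=0$.
\end{corollary}

\begin{proof}
By the table, a scalar $t\in\GL(V)$ acting on $W$ multiplies a concomitant of degree $d$ by $t$ to the power $(g+1)|\rho|-g(6g+18)n=|\sigma|$. So the elements of $\Con_{d,\rho}$ are $\GL(V)$-equivariant as maps to $V_\sigma$. If one of them is nonzero, then $V_\sigma$ occurs in $\Sym(W)$, and hence $\sigma_g\ge0$.
\end{proof}

For $g=3$ this inequality is \cite[Corollary~11.7]{CFvdG}. For scalar-valued forms it is the known lower bound $6+12/(g+1)$ for the slope, see \cite{CFM}.

\begin{corollary}\label{free}
Let $g=5,7,8,9$ and $|\rho|\le(6g+11)n$. Then $T^n_\rho\cong\Con_{d,\rho}$. If moreover $g\ge7$ and $\sigma_g\ge0$, then
$$\dim T^n_\rho=\dim(\mathbb S_\sigma U)^G,$$
where $\mathbb S_\sigma$ is the Schur functor.
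\end{corollary}

\begin{proof}
We have $\mu=a(6g+11)$, so $m\le0$ for $b=0$. The second statement follows from Cauchy's formula for $\Sym^d(V\otimes U)$.
\end{proof}

The next examples concern cusp forms with $|\rho|$ as small as possible, the counterparts of the form $\chi_{4,0,8}$ of \cite{CFvdG}. In a weight, an exponent indicates a repeated entry.

\begin{example}\
\begin{enumerate}
\item Let $g=4$ and $n\ge1$. Then $T^n_\rho=0$ for $|\rho|<34n$. For $|\rho|=34n$ we obtain the concomitants of degree $n$ of the quadric alone. So $T^n_\rho$ has dimension one if $\rho=2\nu+8n$ for a partition $\nu$ of $n$ with at most four parts, and it is zero otherwise. The quadric gives a cusp form of weight $(10,8,8,8)$, and its determinant gives a scalar-valued form of weight $34$. These two forms are studied in \cite{MV}.

\item Let $g=5$. Up to a scalar, $\chi$ is the only cusp form with $|\rho|\le40$. For $|\rho|=41$ we have $d=3$. Since $\wedge^3\Sym^2(V)=V_{(4,1,1,0,0)}\oplus V_{(3,3,0,0,0)}$, the nonzero spaces of cusp forms have weights $(11,8,8,7,7)$ and $(10,10,7,7,7)$. Both have dimension one.

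\item Let $g=7,8,9$ and $n=1$. Then $d\ge0$ means $|\rho|\ge6g+11$, and in the case of equality $d=4,3,2$. The representation of the symmetric group on $(U^{\otimes d})^G$ is irreducible, with partition $(2,2)$, $(3)$, $(1,1)$. For $g=8$ and $9$ it is spanned by the Pfaffian and by the symplectic form. For $g=7$ it has dimension two, a transposition has trace zero on it, and $\Sym^4U$ has no invariants.

So there is no cusp form with $|\rho|<6g+11$, and up to a scalar there is exactly one with $|\rho|=6g+11$. Its weight is, respectively,
$$(9,9,7^5),\qquad(10,7^7),\qquad(8,8,7^7).$$
\end{enumerate}
\end{example}

\section{Siegel Modular Forms of Degree Four}\label{siegel}

Let $\barA$ be the perfect cone compactification of the stack $\mathcal A_4$, and let $D$ be its boundary divisor. The space of Siegel modular forms of weight $\rho$ and order at least $n$ at infinity is $S^n_\rho=H^0(\barA,\EE_\rho(-nD))$.

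We recall what we need about this stack. It has toric singularities and canonical class $5\lambda-D$. The divisor $D$ is Cartier, because the two perfect quaternary forms with minimum $1$ are integer valued. The class $12\lambda-D$ is nef \cite{HS,SB}, and so is the Hodge bundle \cite{Ka}. The Torelli map extends to a morphism $\barM4\to\barA$ by \cite{AB}, and $D$ pulls back to $\delta_0$. If $J$ denotes its image, the Schottky form $J_8$ of weight $8$ has divisor $J+D$, see \cite{Ig} and \cite[\S5]{CFvdG}.

\begin{theorem}
Let $|\rho|$ be even, let $n\ge1$ and put $d=(|\rho|-33n,|\rho|-34n)$. There is an exact sequence
$$0\to S^{n-1}_{\rho-8}\xrightarrow{\ J_8\ }S^n_\rho\to\Con_{d,\rho}.$$
The last map is onto if $n\ge2$ and $\rho_4>12n-8$.
\end{theorem}

\begin{proof}
The divisors of reducible curves and the hyperelliptic locus have images of dimension at most $7$ in the ninefold $J$. At Jacobians of smooth nonhyperelliptic curves, $J$ is smooth by the local and global Torelli theorems.

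It is also smooth at the general point of the image of $\delta_0$. Indeed, on the Jacobian of a general curve $C$ of genus three, the first Fourier--Jacobi coefficient of $J_8$ is a nonzero theta function of order two that vanishes on $C-C$. This surface is a reduced member of $|2\Theta|$, see \cite[\S\S5--6]{CFvdG}, so the zero is simple.

Thus $J$ is regular in codimension one. As a Cartier divisor in a Cohen--Macaulay stack, it is normal. The map $\barM4\to J$ is birational on coarse spaces, and the generic stabilizer $\pm1$ of $J$ acts trivially on $\EE_\rho$. Checking regularity at the prime divisors of $J$, we get
$$H^0(J,\EE_\rho(-nD))=T^n_\rho\cong\Con_{d,\rho}.$$
The sequence in the theorem is now obtained by taking sections in
$$0\to\EE_{\rho-8}(-(n-1)D)\to\EE_\rho(-nD)\to\EE_\rho(-nD)|_J\to0 .$$

For surjectivity we show that the first bundle has no $H^1$. It equals $\omega_{\barA}\otimes\EE_{\rho-13}(-(n-2)D)$. Let $P$ be the bundle of complete flags of $\EE$, and let $\mathcal L_\nu$ be the line bundle on $P$ with direct image $\EE_\nu$. The relative canonical bundle of $P$ has weight $(-3,-1,1,3)$. So the group in question is
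$$H^1\bigl(P,\omega_P\otimes\mathcal L_\nu(-(n-2)D)\bigr),\qquad\nu=\rho-13+(3,1,-1,-3).$$
Here $\nu_4=\rho_4-16$, and the class of $\mathcal L_\nu(-(n-2)D)$ is
$$c_1(\mathcal L_{\nu-\nu_4})+(n-2)(12\lambda-D)+(\rho_4-12n+8)\lambda .$$
The first term is nef and relatively ample, and the second is nef. The third is pulled back from a nef and big class. So the sum is nef and big.

We apply the Kawamata--Viehweg theorem on a level cover of $P$, which is a projective variety with rational singularities. By the trace map, $\omega_P$ is a direct summand of the direct image of the dualizing sheaf of this cover. Hence the group vanishes.
\end{proof}

\section{Genus Ten and Higher}\label{ten}

We return to the general definition of \S\ref{systems}, with arbitrary degrees $p_i$ and an arbitrary scheme $\widehat\Sigma$. The argument below is a variant of Wahl's obstruction to extending a canonical curve \cite{Wa}.

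Let $C\subset\PP$ be a smooth canonical curve with normal bundle $N$, and let $\kappa$ be the corank of its Wahl map $\wedge^2H^0(\omega_C)\to H^0(\omega_C^3)$. The derivations $\partial/\partial x_i$ span a subspace $V^\vee\subset H^0(N(-1))$ of codimension $\kappa$, see \cite{Wa}. For a general curve, $\kappa=0$ if $g=10$ or $g\ge12$ by \cite{CHM}, and $\kappa=1$ if $g=11$ by \cite{CM}.

\begin{theorem}\label{nogo}
Let $g\ge3$. The following are equivalent.
\begin{enumerate}
\item There are $p_1,\dots,p_l$ and $\widehat\Sigma$ such that $C_w$ is a smooth canonical curve of genus $g$ for general $w\in W$, and the map $W\dashrightarrow\M g$ is dominant.
\item $g\le9$.
\end{enumerate}
\end{theorem}

\begin{proof}
The systems of \S\ref{systems} show that (2) implies (1). Assume (1), take a general $w=(w_1,\dots,w_l)$ and put $C=C_w$. The family is flat near $w$, and by generic smoothness the differential
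$$W\to H^0(N)\to H^1(T_C)$$
is onto. The first map sends a tangent vector $\dot w$ to the homomorphism
$$f\circ w\longmapsto\sum_i\dot w_i\cdot(\partial_if\circ w),$$
where $f$ runs through the equations of $\widehat\Sigma$.

Fix an index $i$ and an element $u\in\Sym^{p_i-1}(V)$. For $x\in V$ let $\nu_x\in H^0(N)$ be the image of the vector with $\dot w_i=xu$ and all other entries zero. The formula shows that $y\nu_x=x\nu_y$ for all $x,y\in V$. So the local sections $\nu_x/x$ glue to an element of $H^0(N(-1))$.

The vectors just considered span $W$. It follows that the composite
$$V\otimes H^0(N(-1))\to H^0(N)\to H^1(T_C)$$
is onto. It vanishes on $V\otimes V^\vee$, which corresponds to projective transformations. Hence $3g-3\le g\kappa$. For $g\ge10$ this contradicts $\kappa\le1$.
\end{proof}

\end{document}
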